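\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\numg}{\mathsf{g}}
\newcommand{\numJ}{\mathsf{J}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

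\title{Monte Carlo gradient in optimization constrained by the\\
spatially inhomogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can one run of direct simulation Monte Carlo (DSMC) return the gradient of an objective constrained by the full nonlinear Boltzmann equation? For linear transport, the adjoint variable can be carried back along the forward trajectories. Binary collisions break this argument, because a perturbation changes which particles meet. We show that one scalar per particle is still enough, provided that the rejected collision candidates are replayed together with the accepted ones. The resulting backward sweep draws no new samples and returns every component of the gradient. We prove that it converges to the gradient of the true, unmollified problem. The result covers hard spheres and cutoff hard potentials, with Maxwell walls, inflow and background scattering, on every time interval on which the solutions obey a Gaussian upper bound. Up to an arbitrarily small loss in the exponent, the error is at most the sum of the mesh size, the $L^1$ modulus of continuity of the solution at that scale, the inverse number of particles per cell, and $N^{-1/2}$. The constants do not depend on the number of parameters, and differentiability of the objective is part of the conclusion. By contrast, an example shows that differentiating a run with its collision history frozen gives the wrong gradient at every resolution.
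\end{abstract}

\section{Introduction}

Direct simulation Monte Carlo (DSMC) is the standard solver for rarefied gas flows \cite{Bird,RW}. It represents the distribution function by $N$ particles, moves them freely over a time step, and lets random pairs in the same cell collide. The convergence of this method and of related particle systems has been studied at length \cite{BI,Wagner,GM,Rez}.

Design and calibration require more than the flow. One needs the gradient of an output, such as a drag or a heat flux, with respect to many parameters. These may describe wall temperatures, accommodation coefficients, inflow profiles, a cross section or a material density. The adjoint method gives the whole gradient for the price of one more solve. Li, Wang and Yang \cite{LWY} asked whether a Monte Carlo solver can be used in this way, and observed that independent forward and adjoint simulations lead to a product of Dirac measures. For the linear radiative transport equation they avoided this product by keeping the adjoint variable constant along each forward trajectory. Their error analysis rests on the independence of the photons.

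We take up the same question for the nonlinear, spatially inhomogeneous Boltzmann equation. Our conclusion is the following.

\begin{center}
\emph{One DSMC run yields a convergent approximation of the whole gradient,\\ provided that its rejected collisions are replayed along with the accepted ones.}
\end{center}

There are two difficulties. First, a perturbed particle affects both the partners it now hits and the partners it now misses. The derivative of a realized trajectory does not see this change of partners. Second, the particles are dependent, and their interaction has strength $h^{-d}$ in cells of size $h$. Estimates that treat the collision operator as bounded therefore degenerate as the mesh is refined.

The method we propose is short. Each particle carries a number $\numg_i$, which starts as its contribution to the objective. The collision candidates are then visited in reverse order. At a candidate pair $(i,j)$ with acceptance probability $p$, we set
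\begin{equation}\label{eq:rule}
(\numg_i,\numg_j)\leftarrow(\numg_i+w\,\numg_j,\ \numg_j+w\,\numg_i),
\qquad
w=\begin{cases}1&\text{if accepted},\\ -p/(1-p)&\text{if rejected}.\end{cases}
\end{equation}
The gradient is the sum of the local score functions, weighted by these numbers. We prove that its root mean square error is at most
\[
C_\delta\Big(\omega(h+\dt)+h+\dt+\frac1{Nh^d}+\frac1{\sqrt N}\Big)^{1-\delta}
\]
for every small $\delta>0$. Here $\omega$ is the spatial $L^1$ modulus of continuity of the solution, which we show tends to zero. The only hypothesis on the solutions is a Gaussian upper bound. To our knowledge, this is the first convergence theorem for a particle adjoint method for the spatially inhomogeneous Boltzmann equation.

Adjoint DSMC was introduced for the homogeneous equation by Caflisch, Silantyev and Yang \cite{CSY,YSC}; see the survey \cite{CY}. The closest work on the inhomogeneous problem is that of Caflisch, Chen and Yang \cite{CCY}. They use a pathwise adjoint conditional on the event history, with a regularization at thermal walls. They point out that a frozen history need not give the derivative of the expected objective, and for inflow they discretize a scalar ensemble adjoint equation instead. Their methods are validated numerically for Maxwell molecules. Karaca \cite{Karaca} gives reverse-mode estimators, without an error bound, for particles coupled through a shared field. Bailleul, Man and Kraft \cite{BMK} compute forward sensitivities of Smoluchowski's equation with signed particles.

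The rule \eqref{eq:rule} has an ancestor in variance reduction. Al-Mohssen and Hadjiconstantinou \cite{AH} attach importance weights to DSMC particles and update them at accepted and rejected candidates, so that one run describes a second flow as well. Our sweep is the transpose of the linearization of their update, combined with the likelihood ratio method \cite{Glynn}. The proof uses the Taylor expansion of such weights to arbitrary order. It also borrows a density cap in the spirit of the approximate equations of DiPerna and Lions \cite{DL}, a martingale variance argument of Efron--Stein type \cite{ES}, and the passage from polynomial approximation to differentiability \cite{Campanato}.

The result has three limitations. Its constants grow exponentially with the number of mean free times, so it does not reach the fluid limit or infinite horizons. The number of particles per cell must tend to infinity, although arbitrarily slowly. Parameters that move a wall or change a force field are not covered.

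Section~\ref{sec:setup} fixes the problem. Section~\ref{sec:framework} gives the forward solver, the failure of the frozen history, the new method and the main theorem. Section~\ref{sec:NA} contains the proof, and Section~\ref{sec:examples} draws consequences for optimization. The deterministic estimates are in Appendix~\ref{sec:app}.

\subsection{Equation and Setup}\label{sec:setup}

Let $d\in\{1,2,3\}$, and let $D$ be the torus $(\RR/\mathbb Z)^d$ or a bounded $C^2$ domain in $\RR^d$. Velocities lie in $\RR^3$, and their first $d$ components move the position. We write $z=(x,v)$ and $\langle f\rangle_v=\int f\,\rd v$. The norm $\|\cdot\|$ is total variation, which is the $L^1_{x,v}$ norm for densities. The constraint is
\begin{equation}\label{eq:B}
\partial_tf+v\cdot\nabla_xf=Q(f,f)+\sigma(x)\big(\langle f\rangle_vM_s(x,v)-f\big),
\qquad 0\le t\le T .
\end{equation}
The last term is scattering by a background medium, as in \cite{LWY}, with a probability density $M_s(x,\cdot)$. The collision operator is defined by
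\begin{equation}\label{eq:Q}
\langle\psi,Q(f,g)\rangle=\int B\,[\psi(x,v')-\psi(x,v)]\,f(x,v)g(x,v_*)\,\rd\xi\,\rd v_*\,\rd v\,\rd x .
\end{equation}
Here $\rd\xi$ is the uniform probability on $\mathbb S^2$, and
\[
v'=\tfrac12(v+v_*)+\tfrac12|v-v_*|\xi,\qquad v_*'=v+v_*-v' .
\]
The kernel $B$ depends on $|v-v_*|$ and on the angle between $\xi$ and $v-v_*$. Hard spheres correspond to $B=|v-v_*|$.

We describe the initial and boundary conditions through a \emph{free particle}, whose law solves \eqref{eq:B} without $Q$.
\begin{itemize}
\item It is born at time $0$ with density $f_\In(x,v)$, or enters through the boundary with density $f_b(t,x,v)$ on $[0,T]\times\partial D\times\RR^3$. We call $(f_\In,f_b)$ the source density. After rescaling $f$ and $B$, its total mass is at most one. With the remaining probability the particle is never born.
\item It flies straight. At rate $\sigma(x)$ its velocity is redrawn from $M_s(x,\cdot)$.
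\item When it is about to leave $\overline D$ at $x$, it is re-emitted, specularly reflected or absorbed, with probabilities $\alpha_1(x),\alpha_2(x),\alpha_3(x)$. A re-emitted velocity has a density $M_w(x,\cdot)$ on inward velocities, for example a Maxwellian flux.
\end{itemize}
A flight of duration $\tau$ includes the events in $[0,\tau)$. Let $P_\tau$ be its sub-Markov transition kernel on $\overline D\times\RR^3$, acting on measures from the right. Let $f_\src(t)$ be the law in $\overline D\times\RR^3$ at time $t$ of a free particle drawn from the source. A solution of \eqref{eq:B} means a mild solution:
\begin{equation}\label{eq:mild}
f(t)=f_\src(t)+\int_0^tQ(f,f)(s)\,P_{t-s}\,\rd s .
\end{equation}

The objective combines a final observable $\phi(x,v)$ and a wall observable $b(x,v_-,v_+)$, where $v_\mp$ are the velocities before and after a wall event ($v_+=0$ at absorption). The \emph{tally} of a path is the sum of $b$ over its wall events plus $\phi$ at its endpoint. Functions of $z$ are zero for unborn and absorbed particles. Let $A_\tau(z)$ be the expected tally of a free flight of duration $\tau$ from $z$. Let $A_\src$ be the expected tally on $[0,T]$ of a free particle drawn from the source. We set
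\begin{equation}\label{eq:J}
J=A_\src+\int_0^T\big\langle A_{T-s},Q(f,f)(s)\big\rangle\,\rd s .
\end{equation}
For $b=0$, this is $\langle\phi,f(T)\rangle$ by \eqref{eq:mild}. In general, \eqref{eq:J} adds the integral of $b$ against the wall flux of $f$, written by Duhamel's formula. Drag, heat flux and outflow measurements are of this form.

All coefficients may depend on a parameter $\theta\in\RR^{d_\theta}$. We write $\nabla=\nabla_\theta$ and seek $\nabla J(\theta_0)$.

\begin{assumption}\label{ass}
There are constants $K\ge1$, $\beta>0$ and $K_1,K_2,\dots$ such that the following hold for $|\theta-\theta_0|\le1$.
\begin{enumerate}
\item[(a)] We have $0\le B\le K(1+|v-v_*|)$, $0\le\sigma\le K$ and $\alpha_1+\alpha_3\ge1/K$. The densities $f_\In,f_b,M_s,M_w$ are at most $Ke^{-\beta|v|^2}$. The observables do not depend on $\theta$, and $|\phi|\le K(1+|v|)^K$, $|b|\le K(1+|v_-|+|v_+|)^K$.
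\item[(b)] The coefficients are smooth in $\theta$. For all $l\ge1$ and all unit vectors $e\in\RR^{d_\theta}$,
\begin{align*}
|\partial_e^lg|&\le K_l\,g&&\text{for }g\in\{B,\sigma,\alpha_1,\alpha_2,\alpha_3\},\\
|\partial_e^lg|&\le K_l(1+|v|^2)^l\,g&&\text{for }g\in\{f_\In,f_b,M_s,M_w\}.
\end{align*}
\item[(c)] There is a solution of \eqref{eq:mild} on $[0,T]$ with $0\le f\le Ke^{-\beta|v|^2}$.
\end{enumerate}
\end{assumption}

Condition (b) is satisfied by Maxwellians whose density, mean velocity and temperature vary smoothly in compact ranges, with density and temperature positive. In $(t,x,v)$ the coefficients need only be measurable. There is no smallness condition on the data or on $T$. Extending $f$ by zero outside $D$, we define
\begin{equation}\label{eq:omega}
\omega(r)=\sup\big\{\|f_\theta(t,\cdot+\bar x,\cdot)-f_\theta(t)\|:\ |\bar x|\le r,\ 0\le t\le T,\ |\theta-\theta_0|\le1\big\}.
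\end{equation}

\section{Correlated Adjoint Framework}\label{sec:framework}

Formally, the adjoint of \eqref{eq:B} is
\begin{equation}\label{eq:adj}
-\partial_tg-v\cdot\nabla_xg=\sigma\big(\langle gM_s\rangle_v-g\big)
+\int B\,[g(v')+g(v_*')-g(v)-g(v_*)]f(v_*)\,\rd\xi\,\rd v_* .
\end{equation}
A value kept constant along a forward trajectory accounts for every term except $g(v_*')-g(v_*)$, the effect on the partner. We will recover that term from the forward run as well. Equation \eqref{eq:adj} serves only as motivation and is not used in the proofs.

\subsection{Monte Carlo Method for $f$}

Partition $\overline D$ into cells $c$ of diameter at most $h\le1$ and volume $|c|\ge\kappa h^d$, with $\kappa>0$ fixed. Choose $\dt\le1$ with $T/\dt$ an integer, a particle number $N$, and a speed cutoff $\Lambda\ge1$. The number of particles per cell is measured by $n=Nh^d$, and we assume $n\ge1$. Put
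\[
\tilde B=B\,\one_{|v-v_*|\le\Lambda},\qquad \bar B=2K(1+\Lambda),\qquad R=4K(\pi/\beta)^{3/2},\qquad\gamma=R\bar B .
\]
Thus $\tilde B\le\bar B/2$ and $\langle f\rangle_v\le R/4$. Let $\tilde\phi$ and $\tilde b$ be $\phi$ and $b$, set to zero whenever one of their velocity arguments has norm above $\Lambda$. If a cell holds $N_c$ particles, each pair in it is given the rate
\begin{equation}\label{eq:rate}
\lambda_c=\frac{\bar B}{N|c|}\min\Big\{1,\frac{RN|c|}{N_c}\Big\}=\frac{\gamma}{\max\{N_c,\,RN|c|\}} .
\end{equation}

\begin{algorithm}[ht]
\caption{DSMC for the Forward Equation \eqref{eq:B} at $\theta_0$}\label{alg:f}
\begin{algorithmic}[1]
\State Draw $N$ independent particles from the source, and set $X_i=0$.
\For{$m=0$ to $T/\dt-1$}
\State \emph{Collision stage.} Freeze the positions for a duration $\dt$. Each unordered pair $\{i,j\}$ in a cell $c$ becomes a candidate at rate $\lambda_c$. For each candidate, draw $\xi$ uniformly and accept with probability $p=\tilde B/\bar B\le\frac12$. On acceptance, replace $(v_i,v_j)$ by $(v_i',v_j')$.
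\State \emph{Flight stage.} Move the particles as independent free particles for a time $\dt$. Add $\tilde b$ to $X_i$ at each wall event of particle $i$.
\EndFor
\State Return the tallies $F_i=X_i+\tilde\phi(z_i)$ and the estimate $J_N=N^{-1}\sum_iF_i$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:f} is the usual DSMC scheme with a majorant kernel \cite{RW}, with two safeguards. One is the speed cutoff. The other is the minimum in \eqref{eq:rate}, which acts only where the empirical density exceeds four times the bound on the true density. It ensures that no particle becomes a candidate at a rate above $\gamma$.

\subsection{Pitfall of a Frozen Collision History}

A direct way to differentiate a run is to freeze its collision pairs, directions and outcomes and to apply the chain rule. Automatic differentiation does this, and so does the periodic scheme of \cite{CCY}. The next example shows that the resulting error need not vanish under refinement, even for smooth data without walls.

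Let $D$ be the torus, let $\sigma=0$, and let $B=1$ or $B=|v-v_*|$. Take Maxwellians $M_1,M_2$ of unit mass and different temperatures, and set
\[
\rho(x_1)=1+\tfrac12\cos2\pi x_1,\qquad
f_\In=\tfrac12\rho(x_1-\theta)M_1(v)+\tfrac12\rho(x_1)M_2(v),\qquad
\phi=\log(M_1+M_2).
\]
Sample $f_\In$ by drawing particles at $\theta=0$ and translating those of the first population by $\theta$.

\begin{proposition}\label{prop:pitfall}
In this example the frozen-history derivative of $J_N$ is zero for every $\theta$ and every discretization. However, $J(0)\ne J(1/2)$ for all small $T>0$.
\end{proposition}

\begin{proof}
Once the history is frozen, the final velocities depend only on the initial velocities, which do not depend on $\theta$. Since $\phi$ depends only on $v$, the derivative is zero. Score corrections for the acceptance probabilities, as in \cite{YSC}, vanish for the same reason.

Gaussian-bounded data have a Gaussian-bounded solution on a time interval that depends only on the bound \cite{KS,CIP}, so Assumption~\ref{ass} holds for small $T$. Put $M=M_1+M_2$. This is not a Maxwellian, and the $H$-theorem gives $\mathcal D=-\int\phi\,Q(M,M)\,\rd v>0$. Since $Q(M_1,M_1)=Q(M_2,M_2)=0$,
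\[
\langle\phi,Q(f_\In,f_\In)\rangle=-\frac{\mathcal D}4\int_0^1\rho(x_1-\theta)\rho(x_1)\,\rd x_1
=-\frac{\mathcal D}4\Big(1+\frac18\cos2\pi\theta\Big).
\]
In \eqref{eq:J} we have $A_\tau=\phi$, and $A_\src$ does not depend on $\theta$. The solution is continuous in time in $L^1$ (Appendix~\ref{sec:app}). With the Gaussian bound, this gives $J(0)-J(1/2)=-\mathcal DT/16+o(T)$.
\end{proof}

By Theorem~\ref{thm:main} below, $J$ is differentiable, so $J'$ is nonzero somewhere. The missing contribution is the change in how often the two populations meet.

\subsection{Gradient Calculation by a Backward Sweep}

Suppose that, just after a candidate, $\numg_i$ and $\numg_j$ are unbiased samples of $g$ at the outgoing states. With $w$ as in \eqref{eq:rule}, the mean of $\numg_i+w\numg_j$ is
\begin{multline*}
p\,[g(v_i')+g(v_j')]+(1-p)\Big[g(v_i)-\frac p{1-p}g(v_j)\Big]\\
=g(v_i)+p\,[g(v_i')+g(v_j')-g(v_i)-g(v_j)] .
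\end{multline*}
This is the collision term of \eqref{eq:adj}. The rejected candidates supply $-g(v_*)$, since they show what becomes of a partner that is left alone.

To assemble the gradient we use the likelihood of a free flight,
\begin{equation}\label{eq:L}
L=\exp\Big(-\int\sigma(x(s))\,\rd s\Big)\prod_{\text{scatterings}}\sigma M_s\prod_{\text{re-emissions}}\alpha_1M_w\prod_{\text{reflections}}\alpha_2\prod_{\text{absorption}}\alpha_3 .
\end{equation}
The integral runs over the time spent in the domain. Each factor is evaluated at the position and outgoing velocity of its event. In Algorithm~\ref{alg:g}, candidates with $p=0$ and particles that are never born contribute nothing.

\begin{algorithm}[ht]
\caption{Backward Sweep for Gradient Computation}\label{alg:g}
\begin{algorithmic}[1]
\State Run Algorithm~\ref{alg:f}, recording the flights and all candidates. Set $\numg_i=F_i$ and $\frakG_N=0$.
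\For{$m=T/\dt-1$ down to $0$}
\State Add $N^{-1}\sum_i\numg_i\nabla\log L_i$ to $\frakG_N$, where $L_i$ is the likelihood of the flight of $i$ in step $m$.
\For{each candidate $\{i,j\}$ of step $m$, in reverse order}
\State Add $N^{-1}w\,(\numg_i+\numg_j)\nabla\log B$ to $\frakG_N$.
\State Update $(\numg_i,\numg_j)$ by \eqref{eq:rule}.
\EndFor
\EndFor
\State Add $N^{-1}\sum_i\numg_i\nabla\log L_i^\src$ to $\frakG_N$, where $L_i^\src$ is the source density at the birth data of $i$.
\end{algorithmic}
\end{algorithm}

The sweep visits each recorded event once. It needs no new samples, no velocity grid and no derivatives of the observables. If the coefficients are parametrized locally on the mesh, each score involves only the parameters that the particle has just encountered. The cost is then of the order of the forward run. For $B=0$ the value $\numg_i$ is constant along each trajectory, which is the correlated rule of \cite{LWY}.

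Our main result is stated in terms of
\begin{equation}\label{eq:E}
\cE=\omega(h+\dt)+h+\dt+\frac1n+e^{-\beta\Lambda^2/4}.
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, $\omega(r)\to0$ as $r\to0$, and $J$ is differentiable at $\theta_0$, with
\begin{equation}\label{eq:diff}
|J(\theta)-J(\theta_0)-\nabla J(\theta_0)\cdot(\theta-\theta_0)|\le C_0|\theta-\theta_0|^2,\qquad|\theta-\theta_0|\le1 .
\end{equation}
For every $\delta\in(0,\frac12)$ there is a constant $C$ such that, for all $N,h,\dt,\Lambda$ as above, the output of Algorithm~\ref{alg:g}
\begin{itemize}
\item has bias
\begin{equation}\label{eq:bias}
|\bbE\frakG_N-\nabla J(\theta_0)|\le e^{C\Lambda}\cE^{1-\delta};
\end{equation}
\item has fluctuations
\begin{equation}\label{eq:var}
\big(\bbE|\frakG_N-\bbE\frakG_N|^2\big)^{1/2}\le e^{C\Lambda}N^{-1/2+\delta}.
\end{equation}
\end{itemize}
Here $|\cdot|$ is the Euclidean norm of $\RR^{d_\theta}$. The constant $C_0$ depends only on $D$, $T$ and the constants of Assumption~\ref{ass}, and $C$ depends in addition on $\kappa$ and $\delta$. Neither depends on $d_\theta$.
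\end{theorem}

The error has four sources. The terms in $h$ and $\dt$ come from the cells and the splitting. The term $1/n$ comes from correlations within a cell. The Gaussian term comes from the cutoff, and \eqref{eq:var} is the sampling error. Because the Gaussian term decays faster than $e^{C\Lambda}$ grows, the cutoff can be removed from the statement.

\begin{corollary}\label{cor:rate}
Let $\eta=\omega(h+\dt)+h+\dt+1/n+N^{-1/2}$, and let $\Lambda\ge1$ be minimal with $e^{-\beta\Lambda^2/4}\le\eta$. Then
\[
\big(\bbE|\frakG_N-\nabla J(\theta_0)|^2\big)^{1/2}\le C_\delta\,\eta^{1-\delta}\qquad\text{for every }\delta\in(0,1).
\]
In particular, the error tends to zero whenever $h,\dt\to0$ and $Nh^d\to\infty$.

Suppose also that $\omega(r)\le C_\delta r^{1-\delta}$ for all $\delta\in(0,1)$. Then the choice $h\asymp\dt\asymp N^{-1/(d+1)}$ and $\Lambda=1+(4\log N/\beta)^{1/2}$ gives an error at most $C_\delta N^{-1/(d+1)+\delta}$.
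\end{corollary}

\begin{proof}
Add \eqref{eq:bias} and \eqref{eq:var}, use $e^{C\sqrt{\log u}}\le C_\delta u^\delta$ for $u\ge1$, and rename $\delta$.
\end{proof}

The extra hypothesis holds if $f$ has bounded variation in $x$, uniformly in $(\theta,t)$. This is the type of regularity available with diffuse walls in non-convex domains \cite{GKTT}. On the torus with $\sigma=0$, it is enough that $f_\In$ has bounded variation in $x$, uniformly in $\theta$ (Appendix~\ref{sec:app}). For slab flows, where $d=1$, the rate is the Monte Carlo rate $N^{-1/2}$ up to $N^\delta$, with all discretization errors included.

\section{Numerical Analysis}\label{sec:NA}

The proof of Theorem~\ref{thm:main} has three parts.
\begin{itemize}
\item Transposing the sweep gives weights that evolve forward in time. They are the linear coefficients of certain polynomial weights $W_i(\eps)$ of degree $k$.
\item The particles simulated at $\theta_0$, weighted by $W_i(\eps)$, approximate the flow at $\theta_0+\eps e$. The error is controlled by $\cE+|\eps|^{k+1}$, uniformly in the cell size.
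\item A polynomial that approximates $J$ on an interval has nearly the right derivative. Taking $k$ large gives the exponent $1-\delta$.
\end{itemize}
In this way we need no regularity theory for the linearized or the adjoint equation. The polynomial weights are never computed.

Fix an integer $k\ge2$, a unit vector $e$, and $|\eps|\le1$. A superscript $\eps$ on a coefficient, a solution or a free-particle expectation means evaluation at $\theta_0+\eps e$. Constants $C$ may depend on $k$, on moment orders and on the quantities listed in Theorem~\ref{thm:main}. They never depend on $e,\eps,d_\theta,N,h,\dt,\Lambda$. Since $\Lambda\ge1$, we have $\gamma\le C\Lambda$, and constants and powers of $\Lambda$ can be absorbed in $e^{C\Lambda}$.

\subsection{Forward Weights}

Consider polynomials $W(\eps)=1+\sum_{l=1}^kW^{(l)}\eps^l$. Let $V\circ W$ be their product truncated at degree $k$, and put $[W]=\max_{1\le l\le k}|W^{(l)}|^{1/l}$. Since $\sum_{m=0}^l[V]^m[W]^{l-m}\le([V]+[W])^l$, we have
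\begin{equation}\label{eq:alg}
\begin{gathered}
[V\circ W]\le[V]+[W],\qquad |W(\eps)|\le C(1+[W])^k,\\
|(V\circ W)(\eps)-V(\eps)W(\eps)|\le C|\eps|^{k+1}(1+[V]+[W])^{2k}.
\end{gathered}
\end{equation}
For a positive function $g(\theta)$, let $\cT g$ be the Taylor polynomial of degree $k$ of $g(\theta_0+\eps e)/g(\theta_0)$. Then $\cT(g_1g_2)=\cT g_1\circ\cT g_2$. By Assumption~\ref{ass}(b), a coefficient that vanishes at $\theta_0$ vanishes on the whole parameter ball. At such points we put $\cT g=1$ and $\nabla\log g=0$.

Give particle $i$ a vector $a_i\in\RR^{d_\theta}$ and a polynomial $W_i$. Initially $a_i=\nabla\log L_i^\src$ and $W_i=\cT L_i^\src$, or $a_i=0$ and $W_i=1$ if the particle is never born. At a flight, set
\begin{equation}\label{eq:wflight}
a_i^+=a_i+\nabla\log L_i,\qquad W_i^+=W_i\circ\cT L_i .
\end{equation}
At a candidate $\{i,j\}$, set
\begin{equation}\label{eq:wcoll}
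a_i^+=a_i+w\,(a_j+\nabla\log B),\qquad W_i^+=W_i\circ\big(1+w\,(W_j\circ\cT B-1)\big),
\end{equation}
and do the same simultaneously with $i$ and $j$ exchanged.

\begin{lemma}\label{lem:transpose}
At all times $W_i^{(1)}=e\cdot a_i$. At the final time, $\frakG_N=N^{-1}\sum_ia_iF_i$. Moreover, for every function $\psi(z)$, the average over the acceptance decision of a candidate satisfies the polynomial identity
\begin{equation}\label{eq:key}
\bbE_{\mathrm{acc}}\big[W_i^+\psi(z_i^+)\big]-W_i\psi(z_i)=p\,(W_i\circ W_j\circ\cT B)\,[\psi(x_i,v_i')-\psi(x_i,v_i)] .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by taking linear coefficients in \eqref{eq:wflight} and \eqref{eq:wcoll}. For the second, let $\numg^-$ and $\numg^+$ be the values of the sweep before and after an event, in forward time. At a candidate,
\[
a_i^+\numg_i^++a_j^+\numg_j^+=a_i\numg_i^-+a_j\numg_j^-+w(\numg_i^++\numg_j^+)\nabla\log B .
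\]
At a flight, $a_i^+\numg_i=a_i\numg_i+\numg_i\nabla\log L_i$. Summing these increments and adding the initial value gives the output of Algorithm~\ref{alg:g}. Finally, put $Z=W_i\circ W_j\circ\cT B$. Then $W_i^+=Z$ on acceptance and $W_i^+=(W_i-pZ)/(1-p)$ on rejection, which gives \eqref{eq:key}.
\end{proof}

\subsection{Convergence of the Weighted Monte Carlo Method}

\subsubsection{Single Particle}

Follow a free particle for a time at most $T$, starting from a given state or from the source. In the second case, count the birth as an event and include the source density as a factor in $L$. Define
\[
S=1+\sum_{\text{events}}\big(1+|v_{\mathrm{new}}|^2\big),
\]
where $v_{\mathrm{new}}$ is the freshly drawn velocity, and is zero at a reflection or an absorption.

\begin{lemma}\label{lem:single}
Uniformly in the starting state and in the parameter ball, the following hold.
\begin{enumerate}
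\item[(i)] $\bbE S^q\le C$ for each $q\ge1$. The probability that some $|v_{\mathrm{new}}|$ exceeds $\Lambda$ is at most $Ce^{-\beta\Lambda^2/2}$.
\item[(ii)] $|\nabla\log L|+[\cT L]\le CS$.
\item[(iii)] Let $F$ be a path functional with $|F|\le S$ that vanishes if the particle is never born. Then its expectation is $C$-Lipschitz in $\theta$, and
$|\bbE[(\cT L)(\eps)F]-\bbE^\eps F|\le C|\eps|^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The density $M_w$ is at most $Ke^{-\beta|v|^2}$. Hence there are $v_0,V_0>0$ such that a re-emitted velocity has norm at most $V_0$ and inward normal component at least $v_0$ with probability at least $\frac12$. By the interior ball condition, such a particle meets no wall for a fixed time $t_0>0$ unless it scatters. Call a wall event a success if it is an absorption, or if it is followed by a time $t_0$ without wall events. Given the past, each wall event is a success with probability at least $e^{-Kt_0}/(2K)$. At most $T/t_0+2$ successes fit in $[0,T]$, so the number of wall events has exponential tails. The number of scatterings is dominated by a Poisson variable of mean $KT$.

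Thus the total number $N_{\rm ev}$ of events has exponential tails. Given the past, each fresh velocity has a density bounded by a Gaussian. Minkowski's inequality gives
\[
(\bbE S^q)^{1/q}\le1+C\sum_{m\ge1}\bbP(N_{\rm ev}\ge m)^{1/q}\le C,
\]
and a union bound gives the second assertion.

(ii) By Assumption~\ref{ass}(b), each event factor $g$ in \eqref{eq:L} satisfies $|\nabla\log g|+[\cT g]\le C(1+|v_{\rm new}|^2)$. The bound on the Euclidean norm follows because (b) holds in every direction. The exponential factor satisfies the same bound with a constant on the right, since $|\partial_e^l\int\sigma\,\rd s|\le K_lKT$. Now use \eqref{eq:alg}.

(iii) The function $L$ is the density of the path with respect to a measure that does not depend on $\theta$. This measure is Lebesgue or surface measure in the birth data, scattering times and fresh velocities, and counting measure in the wall outcomes. Part (ii), with $k+1$ in place of $k$ and an arbitrary base point, gives $|\partial_e^lL|\le CS^lL$ for $l\le k+1$. Apply Taylor's formula to $L$, integrate against $F$, and use (i).
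\end{proof}

Let $\tilde A_\tau$ and $\tilde A_\src$ be the expected tallies built from $\tilde\phi$ and $\tilde b$. By Lemma~\ref{lem:single}(i), they are bounded by $C\Lambda^K$. For measures $\nu,\nu_*$, define the cell collision operator by
\[
\langle\psi,Q_h(\nu,\nu_*)\rangle=\sum_c\frac1{|c|}\iint_{x,x_*\in c}\int\tilde B\,[\psi(x,v')-\psi(x,v)]\,\rd\xi\,\nu(\rd z)\nu_*(\rd z_*).
\]
Writing $\nu(c)$ for $\nu(c\times\RR^3)$, the contribution of a cell has norm at most
\begin{equation}\label{eq:Qh}
\bar B\,|\nu|(c)\,|\nu_*|(c)/|c| .
\end{equation}
Let $\fl t$ denote the largest multiple of $\dt$ not exceeding $t$. The following deterministic lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:consistency}
We have $\omega(r)\to0$ as $r\to0$. For every parameter in the ball and every $t\le T$, we have $|J|\le C$ and
\begin{align}
\Big\|f(t)-f_\src(\fl t)-\int_0^tQ_h(f,f)(s)P_{\fl t-\fl s}\,\rd s\Big\|&\le e^{C\Lambda}\cE,\label{eq:cons1}\\
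\Big|J-\tilde A_\src-\int_0^T\big\langle\tilde A_{T-\fl s},Q_h(f,f)(s)\big\rangle\,\rd s\Big|&\le e^{C\Lambda}\cE.\label{eq:cons2}
\end{align}
\end{lemma}

\subsubsection{Many Particles}

The full state of a particle is $y=(z,X,a,W)$. For an unborn particle, $z$ records its birth data and remaining waiting time; absorbed and never-born particles occupy a cemetery state. These particles belong to no cell. Let $y_i(t)$ be the state after a duration $t-\fl t$ of the collision stage that starts at $\fl t$. The particles are exchangeable. Put
\[
\mu(t)=\frac1N\sum_i\delta_{y_i(t)},\qquad\bar\mu(t)=\bbE\mu(t),\qquad\Theta(y)=1+\Lambda^{-K}|X|+|a|+[W].
\]
Let $\lambda_{ij}=\lambda_c$ if $i$ and $j$ are both in the cell $c$, and $\lambda_{ij}=0$ if they share no cell. By \eqref{eq:rate},
\begin{equation}\label{eq:gamma}
\lambda_{ij}=\lambda_{ji},\qquad\sum_{j\ne i}\lambda_{ij}\le\gamma .
\end{equation}
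Since $|w|\le1$, \eqref{eq:alg} and \eqref{eq:wcoll} show that at a candidate
\begin{equation}\label{eq:size}
\Theta(y_i^+)\le\Theta(y_i)+\Theta(y_j)+C .
\end{equation}

Let $\cP_\tau$ be the Markov kernel of a free flight acting on full states. It is a semigroup, because $L$ is multiplicative along a path. Duhamel's formula for the alternating stages reads
\begin{equation}\label{eq:duhamel}
\begin{gathered}
\langle\Psi,\bar\mu(t)\rangle=\langle\cP_{\fl t}\Psi,\bar\mu(0)\rangle+\int_0^t\cC_s[\cP_{\fl t-\fl s}\Psi]\,\rd s,\\
\cC_s[\Psi]=\bbE\frac1N\sum_{i\ne j}\lambda_{ij}\big(\Psi(y_i^+)-\Psi(y_i)\big).
\end{gathered}
\end{equation}
The sum is over ordered pairs at time $s$, and the expectation includes the outcome $y_i^+$ of a candidate $\{i,j\}$. Formula \eqref{eq:duhamel} holds for all measurable $\Psi$ bounded by a power of $\Theta$. Indeed, for a fixed discretization $\sup_t\max_i\Theta(y_i(t))$ has all moments, by \eqref{eq:size} and Lemma~\ref{lem:single}, because the number of candidates is dominated by a Poisson variable.

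\begin{lemma}\label{lem:moments}
For each $q\ge1$, $\sup_{t\le T}\langle\Theta^q,\bar\mu(t)\rangle\le e^{C\Lambda}$.
\end{lemma}

\begin{proof}
A free flight increases $\Theta$ by at most $CS$. Hence $\cP_\tau\Theta^q\le C\Theta^q$ for all $\tau\le T$. In \eqref{eq:duhamel} take $\Psi=\Theta^q$, drop the negative term in $\cC_s$, and use \eqref{eq:gamma} and \eqref{eq:size}. The function $u(t)=\langle\Theta^q,\bar\mu(t)\rangle$ then satisfies $u(t)\le C+C\gamma\int_0^tu$. Gronwall's lemma concludes the proof.
\end{proof}

The next lemma takes the place of independence. Its constant does not involve the cell size.

\begin{lemma}\label{lem:cov}
For every bounded measurable $H(y,y_*)$ and every $t\le T$,
\[
\big|\bbE\langle H,\mu(t)\otimes\mu(t)\rangle-\langle H,\bar\mu(t)\otimes\bar\mu(t)\rangle\big|\le e^{C\Lambda}\frac{\|H\|_\infty}N .
\]
\end{lemma}

\begin{proof}
At time $0$, give each particle one independent uniform seed for each of its flights, and include the seeds in its state. The configuration $Y(s)$ of all particles is then Markov, its flight stages are deterministic, and its initial coordinates are independent.

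\emph{Step 1: coupling.} Start two copies from configurations $Y,Y'$ at time $s$, and mark the indices at which they differ. For each pair, run joint candidates at rate $\min(\lambda_{ij},\lambda_{ij}')$, with the same $\xi$ and the same uniform variable for acceptance. Run the excess rate in the appropriate copy alone. Mark both indices of a candidate if one of them is already marked or if it occurs in one copy only. Unmarked particles then have identical states in the two copies, because the outcome of a candidate depends only on the pair and the shared random variables.

Suppose that $u$ indices are marked. By \eqref{eq:gamma}, candidates involving a marked index occur at total rate at most $2\gamma u$, and each adds at most one mark. Next, consider a cell with counts $1\le N_c\le N_c'$. By \eqref{eq:rate},
\[
|\lambda_c-\lambda_c'|\le\gamma\,(N_c'-N_c)/N_c^2 ,
\]
and the cell contains at most $N_c^2/2$ unmarked pairs. Thus one-copy candidates between unmarked indices have total rate at most $\frac\gamma2\sum_c|N_c-N_c'|\le\gamma u$, and each adds two marks. Flights add none. The expected number of marks therefore grows by at most a factor $e^{4\gamma T}$. The measure $M(s,Y)=\bbE[\mu(t)\mid Y(s)=Y]$ consequently satisfies
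\begin{equation}\label{eq:lip}
\|M(s,Y)-M(s,Y')\|\le\frac{2e^{4\gamma T}}N\,\#\{i:Y_i\ne Y_i'\}.
\end{equation}

\emph{Step 2: randomness of the collisions.} Let $\mathcal A$ be the generator of a collision stage. Its jump kernel $\mathcal A(Y,\rd Y^+)$ has total rate at most $N\gamma/2$. Within a stage, $(\partial_s+\mathcal A)M=0$. Bilinearity gives
\[
(\partial_s+\mathcal A)\langle H,M\otimes M\rangle(s,Y)=\int\Big\langle H,\big(M(s,Y^+)-M(s,Y)\big)^{\otimes2}\Big\rangle\,\mathcal A(Y,\rd Y^+).
\]
A jump changes at most two coordinates, so by \eqref{eq:lip} the right side is bounded by $8\gamma e^{8\gamma T}\|H\|_\infty/N$. The process $M(s,Y(s))$ does not jump at a flight, since flights are deterministic. By Dynkin's formula, with $M_*=M(0,Y(0))$,
\[
\big|\bbE\langle H,\mu(t)\otimes\mu(t)\rangle-\bbE\langle H,M_*\otimes M_*\rangle\big|\le8\gamma Te^{8\gamma T}\|H\|_\infty/N .
\]

\emph{Step 3: initial randomness.} Reveal the $N$ initial coordinates one at a time. This writes $M_*-\bar\mu(t)$ as a sum of $N$ measure-valued martingale differences. By independence and \eqref{eq:lip}, each has norm at most $2e^{4\gamma T}/N$. The cross terms have mean zero, so
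\[
\big|\bbE\langle H,M_*\otimes M_*\rangle-\langle H,\bar\mu(t)\otimes\bar\mu(t)\rangle\big|\le4e^{8\gamma T}\|H\|_\infty/N .\qedhere
\]
\end{proof}

We can now compare the weighted run at $\theta_0$ with the exact flow at $\theta_0+\eps e$. Using the final weights, define the polynomial
\[
\numJ(\eps)=\bbE\frac1N\sum_iW_i(\eps)F_i .
\]

\begin{proposition}\label{prop:weighted}
For $|\eps|\le1$, we have $|\numJ(\eps)-J(\theta_0+\eps e)|\le e^{C\Lambda}\big(\cE+|\eps|^{k+1}\big)$.
\end{proposition}

\begin{proof}
\emph{Step 1: bounded weights.} Set $U(y)=W(\eps)\one_{|\eps|[W]\le1/2}$. On the indicated set, $|W(\eps)-1|\le\sum_{l\ge1}2^{-l}$. Off it, $2|\eps|[W]>1$. Therefore
\begin{equation}\label{eq:U}
0\le U\le2,\qquad|W(\eps)-U|\le C|\eps|^{k+1}\Theta^{2k+1}.
\end{equation}
Define a measure on $\overline D\times\RR^3$ by $\langle\psi,\nu^\eps(t)\rangle=\langle U\psi(z),\bar\mu(t)\rangle$. Then $\nu^0$ is the one-particle law of the unweighted run, and $0\le\nu^\eps\le2\nu^0$. Put
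\[
E^\eps(t)=\|\nu^\eps(t)-f^\eps(t)\| .
\]

\emph{Step 2: the equation for $\nu^\eps$.} Let $|\psi|\le1$. By \eqref{eq:alg} and Lemma~\ref{lem:single}, for $z\in\overline D\times\RR^3$ and $\tau\le T$,
\begin{equation}\label{eq:Pw}
\cP_\tau[W(\eps)\psi(z)]=W(\eps)\,P^\eps_\tau\psi(z)+O\big(|\eps|^{k+1}\Theta^{2k}\big).
\end{equation}
By Lemma~\ref{lem:single}(iii), the source term of \eqref{eq:duhamel} for this test function is $\langle\psi,f_\src^\eps(\fl t)\rangle+O(|\eps|^{k+1})$.

For the collision term we use \eqref{eq:key}. Put $p^\eps=\tilde B^\eps/\bar B$. Assumption~\ref{ass}(b) gives $p\,(\cT B)(\eps)=p^\eps+O(|\eps|^{k+1})$. Together with \eqref{eq:alg} and \eqref{eq:U}, this yields
\[
\big|p\,(W_i\circ W_j\circ\cT B)(\eps)-p^\eps U(y_i)U(y_j)\big|\le C|\eps|^{k+1}\big(\Theta(y_i)+\Theta(y_j)\big)^C .
\]
By \eqref{eq:gamma} and Lemma~\ref{lem:moments}, it follows that
\begin{equation}\label{eq:CG}
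\cC_s[W(\eps)\psi(z)]=\langle\psi,\Gamma(s)\rangle+O\big(e^{C\Lambda}|\eps|^{k+1}\big),
\end{equation}
where the signed measure $\Gamma(s)$ is defined by
\begin{gather*}
\langle\psi,\Gamma(s)\rangle=\sum_c\frac1{|c|}\bbE\Big[\chi_c\iint_{x,x_*\in c}H_\psi\,\rd\mu\,\rd\mu\Big],\qquad\chi_c=\min\Big\{1,\frac{R|c|}{\mu(c)}\Big\},\\
H_\psi(y,y_*)=U(y)U(y_*)\int\tilde B^\eps[\psi(x,v')-\psi(x,v)]\,\rd\xi .
\end{gather*}
Here $\mu=\mu(s)$ and $\mu(c)=N_c/N$. We have $|H_\psi|\le4\bar B$. The diagonal $i=j$ could be included because $H_\psi(y,y)=0$.

Insert \eqref{eq:Pw} and \eqref{eq:CG} in \eqref{eq:duhamel}. The remainder in \eqref{eq:Pw} contributes $O(e^{C\Lambda}|\eps|^{k+1})$, by \eqref{eq:gamma}, \eqref{eq:size} and Lemma~\ref{lem:moments}. Taking the supremum over $\psi$ gives
\begin{equation}\label{eq:nu}
\Big\|\nu^\eps(t)-f_\src^\eps(\fl t)-\int_0^t\Gamma(s)P^\eps_{\fl t-\fl s}\,\rd s\Big\|\le e^{C\Lambda}|\eps|^{k+1}.
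\end{equation}

\emph{Step 3: the collision term.} We claim that
\begin{equation}\label{eq:claim}
\|\Gamma(s)-Q_h^\eps(f^\eps,f^\eps)(s)\|\le C\Lambda\big(E^\eps(s)+E^0(s)\big)+\frac{e^{C\Lambda}}n .
\end{equation}
Fix $s$ and omit it from the notation. Call a cell \emph{good} if $\nu^0(c)\le R|c|/2$, and \emph{bad} otherwise. This classification is deterministic.

In a bad cell, both $f^0(c)$ and $f^\eps(c)$ are at most $R|c|/4\le\nu^0(c)/2$. Hence $\sum_{\rm bad}\nu^0(c)\le2E^0$. Since $\chi_c\mu(c)\le R|c|$, the bad cells contribute at most $4\bar BR\sum_{\rm bad}\nu^0(c)$ to $\|\Gamma\|$. By \eqref{eq:Qh}, they contribute at most $\bar BR\sum_{\rm bad}\nu^0(c)$ to $\|Q_h^\eps(f^\eps,f^\eps)\|$. Both are bounded by $C\Lambda E^0$.

In the good cells we make three replacements. First we remove $\chi_c$. If $\mu(c)>R|c|\ge2\nu^0(c)$, then $\mu(c)\le2(\mu(c)-\nu^0(c))$. Therefore
\[
(1-\chi_c)\mu(c)^2=\mu(c)\big(\mu(c)-R|c|\big)_+\le2\big(\mu(c)-\nu^0(c)\big)^2 .
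\]
As $\bbE\mu(c)=\nu^0(c)$, the cost is at most $8\bar B\sum_{\rm good}|c|^{-1}\operatorname{Var}\mu(c)$. Apply Lemma~\ref{lem:cov} to $H=\sum_{\rm good}|c|^{-1}\one_{x,x_*\in c}$, for which $\|H\|_\infty\le(\kappa h^d)^{-1}$. This bounds the cost by $e^{C\Lambda}/n$.

Next we replace $\bbE[\mu\otimes\mu]$ by $\bar\mu\otimes\bar\mu$. Lemma~\ref{lem:cov}, applied to $H\cdot H_\psi$, bounds this cost by $e^{C\Lambda}/n$ as well. What remains is exactly the good-cell part of $\langle\psi,Q_h^\eps(\nu^\eps,\nu^\eps)\rangle$.

Finally we replace $\nu^\eps$ by $f^\eps$. In a good cell, $\nu^\eps(c)\le2\nu^0(c)\le R|c|$. By bilinearity and \eqref{eq:Qh}, the cost is at most
\[
\bar B\sum_{\rm good}\frac{\nu^\eps(c)+f^\eps(c)}{|c|}\,|\nu^\eps-f^\eps|(c)\le2\bar BR\,E^\eps .
\]
This proves \eqref{eq:claim}.

\emph{Step 4: Gronwall's lemma.} Combine \eqref{eq:nu}, \eqref{eq:claim} and \eqref{eq:cons1} at $\theta_0+\eps e$. Since $P_\tau^\eps$ is a contraction in total variation,
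\[
E^\eps(t)\le e^{C\Lambda}\big(\cE+|\eps|^{k+1}\big)+C\Lambda\int_0^t\big(E^\eps+E^0\big)\,\rd s .
\]
Apply Gronwall's lemma first for $\eps=0$ and then for general $\eps$. Returning to \eqref{eq:claim}, we obtain, for $s\le T$,
\begin{equation}\label{eq:final}
E^\eps(s)+\|\Gamma(s)-Q_h^\eps(f^\eps,f^\eps)(s)\|\le e^{C\Lambda}\big(\cE+|\eps|^{k+1}\big).
\end{equation}

\emph{Step 5: the objective.} Use \eqref{eq:duhamel} at $t=T$ with $\Psi=W(\eps)(X+\tilde\phi(z))$. The truncated tally of a free flight is bounded by $C\Lambda^KS$. As in \eqref{eq:Pw},
\[
\cP_\tau\Psi=W(\eps)\big(X+\tilde A^\eps_\tau(z)\big)+O\big(\Lambda^K|\eps|^{k+1}\Theta^{2k+1}\big),
\]
and the source term is $\tilde A^\eps_\src+O(\Lambda^K|\eps|^{k+1})$. A candidate leaves $X$ unchanged, so \eqref{eq:key} with constant $\psi$ gives $\cC_s[W(\eps)X]=0$. By \eqref{eq:CG},
\[
\numJ(\eps)=\tilde A^\eps_\src+\int_0^T\big\langle\tilde A^\eps_{T-\fl s},\Gamma(s)\big\rangle\,\rd s+O\big(e^{C\Lambda}|\eps|^{k+1}\big).
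\]
The proposition now follows from \eqref{eq:final} and \eqref{eq:cons2}.
\end{proof}

\subsection{Convergence of the Gradient}

By scaling and the equivalence of norms in finite dimension, the coefficients of a polynomial $\pi$ of degree at most $k$ satisfy
\begin{equation}\label{eq:poly}
|\pi^{(l)}|\le Cs^{-l}\sup_{|\eps|\le s}|\pi(\eps)|,\qquad0\le l\le k,\quad s>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement on $\omega$ is part of Lemma~\ref{lem:consistency}.

\emph{Differentiability.} For each $s=2^{-m}$, $m\ge0$, we choose an auxiliary discretization that does not depend on $e$. Take $\Lambda\ge1$ minimal with $e^{-\beta\Lambda^2/4}\le s^{k+1}$, so that $e^{C\Lambda}\le C's^{-1/2}$. Then take $h,\dt$ so small and $N$ so large that $\cE\le2s^{k+1}$. Admissible cells exist for every $h$: the Voronoi cells of a maximal $h/2$-separated subset of $\overline D$ will do, with $\kappa$ depending only on $D$. By Proposition~\ref{prop:weighted}, the resulting polynomial $\numJ_s$ satisfies
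\[
|\numJ_s(\eps)-J(\theta_0+\eps e)|\le Cs^{k+1/2},\qquad|\eps|\le s .
\]
By \eqref{eq:poly}, $|\numJ_s^{(l)}-\numJ_{s/2}^{(l)}|\le Cs^{k+1/2-l}$. Thus each $\numJ_s^{(l)}$ converges to a limit $j_l$, and $|\numJ_s^{(l)}-j_l|\le Cs^{k+1/2-l}$. We have $j_0=J(\theta_0)$, and the case $s=1$ gives $|j_l|\le C$. Choosing $s$ with $s/2<|\eps|\le s$, we get
\begin{equation}\label{eq:taylor}
\Big|J(\theta_0+\eps e)-\sum_{l=0}^kj_l\eps^l\Big|\le C|\eps|^{k+1/2},\qquad|\eps|\le1 .
\end{equation}
By Lemma~\ref{lem:transpose}, each $\numJ_s^{(1)}$ is a linear function of $e$, and hence so is $j_1$. The constants are uniform in $e$. So \eqref{eq:taylor} proves \eqref{eq:diff}, with $j_1=e\cdot\nabla J(\theta_0)$. Taking $k=2$ fixes $C_0$.

\emph{Bias.} Return to the given discretization. Its polynomial $\numJ$ has linear coefficient $e\cdot\bbE\frakG_N$. Apply \eqref{eq:poly} to $\numJ(\eps)-\sum_lj_l\eps^l$, using Proposition~\ref{prop:weighted} and \eqref{eq:taylor}. For $0<s\le1$, this gives
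\[
\big|e\cdot(\bbE\frakG_N-\nabla J(\theta_0))\big|\le e^{C\Lambda}\,\frac{\cE+s^{k+1/2}}s .
\]
Note that $\cE\le C$. Choose $k\ge1/\delta$ and $s=\min\{1,\cE^{1/(k+1/2)}\}$, and take the supremum over $e$. This is \eqref{eq:bias}.

\emph{Fluctuations.} By Lemma~\ref{lem:transpose}, $\frakG_N=\langle G,\mu(T)\rangle$, where $G(y)=a\,(X+\tilde\phi(z))$ and $|G|\le C\Lambda^K\Theta^2$. Split $G=G_1+G_2$ with $G_1=G\,\one_{\Theta\le N^{\delta/2}}$. Lemma~\ref{lem:cov} with $H(y,y_*)=G_1(y)\cdot G_1(y_*)$ gives
\[
\bbE|\langle G_1,\mu(T)-\bar\mu(T)\rangle|^2\le e^{C\Lambda}N^{2\delta-1}.
\]
By Jensen's inequality and Lemma~\ref{lem:moments},
\[
\bbE|\langle G_2,\mu(T)\rangle|^2\le\langle|G_2|^2,\bar\mu(T)\rangle\le C\Lambda^{2K}N^{-1}\langle\Theta^{4+2/\delta},\bar\mu(T)\rangle\le e^{C\Lambda}N^{-1}.
\]
Together these prove \eqref{eq:var}.
\end{proof}

\section{Examples}\label{sec:examples}

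We record two consequences for the optimization problems that motivated \cite{LWY}. Both are analytical, and we report no numerical experiments. Let
\[
\eta_N=e^{C\Lambda}\big(\cE^{1-\delta}+N^{-1/2+\delta}\big)
\]
be the root mean square error bound of Theorem~\ref{thm:main}. After enlarging $C$, it also bounds the error of $J_N$. This follows from Proposition~\ref{prop:weighted} at $\eps=0$ and from the fluctuation estimate with the factor $a$ omitted.

\subsection{Inverse Problem}

Let $J_1,\dots,J_M$ be measurements of the form \eqref{eq:J}, with data $d_1,\dots,d_M$, and consider the misfit $\frac12\sum_m(J_m-d_m)^2$. One forward run gives all tallies $F_{m,i}$ and all estimates $J_{m,N}$. The sweep is linear in its final values. Started from
\[
\numg_i=\sum_m(J_{m,N}-d_m)F_{m,i},
\]
a single sweep therefore returns $\sum_m(J_{m,N}-d_m)\frakG_{m,N}$. By the Cauchy--Schwarz inequality, its expected distance from the gradient of the misfit is at most $C(\eta_N+\eta_N^2)$, where $C$ also depends on $M$ and the data.

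\subsection{Optimal Control}

Suppose that Assumption~\ref{ass} holds around every $\theta_0\in\RR^{d_\theta}$ with the same constants and a common bound on $\omega$. Consider the iteration $\theta_{m+1}=\theta_m-\tau\frakG_N(\theta_m)$, with a fresh run at each step and $0<\tau\le1/(2C_0)$. Since $J$ and $\nabla J$ are bounded, \eqref{eq:diff} holds for all $\theta$ after $C_0$ is enlarged, and we use this larger constant.

\begin{corollary}
After $M$ iterations,
\[
\frac1M\sum_{m=0}^{M-1}\bbE|\nabla J(\theta_m)|^2\le\frac{4\sup|J|}{\tau M}+\eta_N^2 .
\]
\end{corollary}

\begin{proof}
With all gradients evaluated at $\theta_m$, \eqref{eq:diff} gives
\[
J(\theta_{m+1})-J(\theta_m)\le-\tau\nabla J\cdot\frakG_N+\frac\tau2|\frakG_N|^2=-\frac\tau2|\nabla J|^2+\frac\tau2|\frakG_N-\nabla J|^2 .
\]
Take expectations and sum over $m$.
\end{proof}

Thus gradient descent driven by DSMC finds approximate stationary points of the true Boltzmann problem, in a number of runs that does not depend on the number of parameters.

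\begin{thebibliography}{99}\small

\bibitem{AH} H.~A. Al-Mohssen and N.~G. Hadjiconstantinou, \emph{Low-variance direct Monte Carlo simulations using importance weights}, ESAIM Math. Model. Numer. Anal., 44 (2010), pp.~1069--1083.

\bibitem{BI} H.~Babovsky and R.~Illner, \emph{A convergence proof for Nanbu's simulation method for the full Boltzmann equation}, SIAM J. Numer. Anal., 26 (1989), pp.~45--65.

\bibitem{BMK} I.~Bailleul, P.~L.~W. Man, and M.~Kraft, \emph{A stochastic algorithm for parametric sensitivity in Smoluchowski's coagulation equation}, SIAM J. Numer. Anal., 48 (2010), pp.~1064--1086.

\bibitem{Bird} G.~A. Bird, \emph{Molecular Gas Dynamics and the Direct Simulation of Gas Flows}, Clarendon Press, 1994.

\bibitem{CCY} R.~Caflisch, L.~Chen, and Y.~Yang, \emph{Adjoint DSMC method for spatially inhomogeneous Boltzmann equation with general boundary conditions}, arXiv:2603.20946.

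\bibitem{CSY} R.~Caflisch, D.~Silantyev, and Y.~Yang, \emph{Adjoint DSMC for nonlinear Boltzmann equation constrained optimization}, J. Comput. Phys., 439 (2021), 110404.

\bibitem{CY} R.~Caflisch and Y.~Yang, \emph{Adjoint Monte Carlo method}, in Active Particles, Volume 4, Springer, 2024; arXiv:2401.08361.

\bibitem{Campanato} S.~Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa, 18 (1964), pp.~137--160.

\bibitem{CIP} C.~Cercignani, R.~Illner, and M.~Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{On the Cauchy problem for Boltzmann equations: global existence and weak stability}, Ann. of Math., 130 (1989), pp.~321--366.

\bibitem{ES} B.~Efron and C.~Stein, \emph{The jackknife estimate of variance}, Ann. Statist., 9 (1981), pp.~586--596.

\bibitem{Glynn} P.~W. Glynn, \emph{Likelihood ratio gradient estimation for stochastic systems}, Comm. ACM, 33 (1990), pp.~75--84.

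\bibitem{GM} C.~Graham and S.~M\'el\'eard, \emph{Stochastic particle approximations for generalized Boltzmann models and convergence estimates}, Ann. Probab., 25 (1997), pp.~115--132.

\bibitem{GKTT} Y.~Guo, C.~Kim, D.~Tonon, and A.~Trescases, \emph{BV-regularity of the Boltzmann equation in non-convex domains}, Arch. Ration. Mech. Anal., 220 (2016), pp.~1045--1093.

\bibitem{KS} S.~Kaniel and M.~Shinbrot, \emph{The Boltzmann equation. I. Uniqueness and local existence}, Comm. Math. Phys., 58 (1978), pp.~65--84.

\bibitem{Karaca} Y.~Karaca, \emph{Reverse-mode gradients of particle simulations with discrete random events and a shared field: beam--beam collisions and an agent-based epidemic}, arXiv:2612.40844.

\bibitem{LWY} Q.~Li, L.~Wang, and Y.~Yang, \emph{Monte Carlo gradient in optimization constrained by radiative transport equation}, SIAM J. Numer. Anal., 61 (2023); arXiv:2209.12114.

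\bibitem{Rez} F.~Rezakhanlou, \emph{Boltzmann--Grad limits for stochastic hard sphere models}, Comm. Math. Phys., 248 (2004), pp.~553--637.

\bibitem{RW} S.~Rjasanow and W.~Wagner, \emph{Stochastic Numerics for the Boltzmann Equation}, Springer, 2005.

\bibitem{Wagner} W.~Wagner, \emph{A convergence proof for Bird's direct simulation Monte Carlo method for the Boltzmann equation}, J. Stat. Phys., 66 (1992), pp.~1011--1044.

\bibitem{YSC} Y.~Yang, D.~Silantyev, and R.~Caflisch, \emph{Adjoint DSMC for nonlinear spatially-homogeneous Boltzmann equation with a general collision model}, J. Comput. Phys., 488 (2023); arXiv:2207.11579.

\end{thebibliography}

\appendix
\section{Consistency of the Split Cell Scheme}\label{sec:app}

We prove Lemma~\ref{lem:consistency}. Write $r=h+\dt$ and $\zeta=e^{-\beta\Lambda^2/4}$. Functions are extended by zero outside $D$, and $\tilde Q$ denotes \eqref{eq:Q} with kernel $\tilde B$. All bounds are uniform on the parameter ball.

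\medskip\noindent\emph{Step 1: the collision operator.} From \eqref{eq:Q},
\begin{equation}\label{eq:A1}
\|\tilde Q(g_1,g_2)\|\le\bar B\int\langle|g_1|\rangle_v\langle|g_2|\rangle_v\,\rd x .
\end{equation}
The strong form $Q(f,f)=\int B\,(f(v')f(v_*')-f(v)f(v_*))\,\rd\xi\,\rd v_*$ and conservation of energy give
\begin{equation}\label{eq:A2}
|Q(f,f)|+|\tilde Q(f,f)|\le C(1+|v|)e^{-\beta|v|^2},\qquad\|Q(f,f)-\tilde Q(f,f)\|\le C\zeta .
\end{equation}
For the second bound we used $|v|^2+|v_*|^2\ge\Lambda^2/2$ on the discarded set. The operator $\tilde Q$ commutes with spatial translations. So, by \eqref{eq:A1}, translating $\tilde Q(f,f)$ by at most $r$ changes it by at most $C\Lambda\omega(r)$.

Let $\Pi$ be the spatial average over each cell. Then $Q_h(f,f)=\tilde Q(f,\Pi f)$, and
\[
\|\Pi f-f\|\le\frac1{\kappa h^d}\int_{|\bar x|\le h}\|f(\cdot+\bar x,\cdot)-f\|\,\rd\bar x\le C\omega(h).
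\]
Hence
\begin{equation}\label{eq:A3}
\|Q_h(f,f)-\tilde Q(f,f)\|\le C\Lambda\omega(r).
\end{equation}

\medskip\noindent\emph{Step 2: short flights.} Let $\Phi_\tau g(x,v)=g(x-\tau v,v)$. This is a strongly continuous group of $L^1$ isometries. Let $g$ be supported in $\overline D\times\RR^3$, with $|g|\le C(1+|v|)e^{-\beta|v|^2}$. The first event of a free particle is a scattering before time $\tau$ with probability at most $K\tau$. It can be a wall event before $\tau$ only if $x$ lies within $\tau|v|$ of $\partial D$, a set of volume at most $C\tau|v|$. Therefore
\begin{equation}\label{eq:A4}
\int|g(z)|\,\bbP_z(\text{an event occurs before }\tau)\,\rd z\le C\tau,\qquad\|gP_\tau-\Phi_\tau g\|\le C\tau .
\end{equation}
Suppose that translations by at most $r$ change $g$ by at most $\omega_g$. Its spatial mollification $g_r$ at scale $r$ satisfies $\|g_r-g\|\le\omega_g$ and $\|\nabla_xg_r\|\le C\omega_g/r$. Treating $|v|\le\Lambda$ and $|v|>\Lambda$ separately, we get
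\begin{equation}\label{eq:A5}
\|\Phi_\tau g-g\|+\|gP_\tau-g\|\le C(\Lambda\omega_g+\zeta+r),\qquad0\le\tau\le r .
\end{equation}

\medskip\noindent\emph{Step 3: continuity.} By \eqref{eq:mild} and the Markov property, $f(t)-f(s)P_{t-s}$ consists of the inflow and the collision term on $[s,t]$. Both have norm $O(t-s)$. With \eqref{eq:A4}, this gives
\begin{equation}\label{eq:A6}
\|f(t)-\Phi_{t-s}f(s)\|\le C(t-s),\qquad s\le t .
\end{equation}
Since $\Phi$ is a strongly continuous group of isometries, $t\mapsto f(t)$ is continuous in $L^1$ from both sides.

Next subtract \eqref{eq:mild} at two parameters $\theta,\theta'$. Lemma~\ref{lem:single}(iii) controls the change in $f_\src$ and $P_\tau$, and Assumption~\ref{ass}(b) controls the change in $B$. By \eqref{eq:A1} and \eqref{eq:A2},
\[
\|f_\theta(t)-f_{\theta'}(t)\|\le C|\theta-\theta'|+C\zeta+C\Lambda\int_0^t\|f_\theta(s)-f_{\theta'}(s)\|\,\rd s .
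\]
So the left side is at most $e^{C\Lambda}(|\theta-\theta'|+e^{-\beta\Lambda^2/4})$ for every $\Lambda\ge1$, and hence at most $C_\delta|\theta-\theta'|^{1-\delta}$. The map $(\theta,t)\mapsto f_\theta(t)$ is thus continuous on a compact set. Its image is compact in $L^1$, and therefore $\omega(r)\to0$.

On the torus with $\sigma=0$, the same comparison applies to a solution and its translate. If $f_\In$ has bounded variation in $x$, uniformly in $\theta$, it gives $\omega(r)\le C_\delta r^{1-\delta}$, as claimed after Corollary~\ref{cor:rate}.

\medskip\noindent\emph{Step 4: proof of \eqref{eq:cons1}.} By \eqref{eq:A5} and \eqref{eq:A6}, $\|f(t)-f(\fl t)\|\le C\Lambda\cE$. The part of the integral in \eqref{eq:cons1} over $[\fl t,t]$ has norm at most $C\Lambda\dt$. It remains to compare the rest with \eqref{eq:mild} at time $\fl t$.

Put $q=\tilde Q(f,f)(s)$ and $\tau=s-\fl s$. By \eqref{eq:A2} and \eqref{eq:A3}, both $Q(f,f)(s)$ and $Q_h(f,f)(s)$ are within $C\Lambda\cE$ of $q$. For $s<\fl t$, Step 1 and \eqref{eq:A5} give
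\begin{equation}\label{eq:A7}
\|qP_{\fl t-\fl s}-qP_{\fl t-s}\|\le\|qP_\tau-q\|\le C\Lambda^2\cE .
\end{equation}
Integration in $s$ proves \eqref{eq:cons1}.

\medskip\noindent\emph{Step 5: proof of \eqref{eq:cons2}.} Every speed on a free path from $z$ is at most $|v|+S$. So the absolute values of the terms of its tally sum to at most $C(1+|v|)^KS^{K+1}$. With Lemma~\ref{lem:single}(i) and \eqref{eq:A2}, this gives $|J|\le C$. The cutoff changes the tally only if $|v|>\Lambda$ or some fresh speed exceeds $\Lambda$. By the Cauchy--Schwarz inequality, for $u\le T$,
\[
|A_u(z)-\tilde A_u(z)|\le C(1+|v|)^K\big(\one_{|v|>\Lambda}+\zeta\big),\qquad|A_\src-\tilde A_\src|\le C\zeta .
\]
Using \eqref{eq:A2}, we may thus replace $A$ by $\tilde A$ in \eqref{eq:J} at a cost $C\zeta$. Since $|\tilde A_u|\le C\Lambda^K$, we may replace both $Q(f,f)$ and $Q_h(f,f)$ by $q$ at a cost $C\Lambda^{K+1}\cE$.

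Finally, let $B_\tau(z)$ be the expected sum of $\tilde b$ over the wall events before time $\tau$. The Markov property gives $\tilde A_{T-\fl s}=B_\tau+P_\tau\tilde A_{T-s}$, so
\[
\langle\tilde A_{T-\fl s}-\tilde A_{T-s},q\rangle=\langle B_\tau,q\rangle+\langle\tilde A_{T-s},qP_\tau-q\rangle .
\]
The strong Markov property at the first event and Lemma~\ref{lem:single}(i) show that $|B_\tau(z)|$ is at most $C\Lambda^K$ times the probability of an event before $\tau$. By \eqref{eq:A4} and the second inequality of \eqref{eq:A7}, the right side is therefore bounded by $C\Lambda^{K+2}\cE$. Integration in $s$ proves \eqref{eq:cons2}. \qed

\end{document}
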